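# Moduli of (1,7)-polarized abelian surfaces with and without level structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moduli space $\mathcal A_{1,7}$ of (1,7)-polarized abelian surfaces without level structure is rational over $\mathbb Q$. Over $\mathbb C$ the same holds for every partial level structure, that is, for the quotient of $X(1,7)$ by any subgroup of $SL_2(\mathbb Z_7)$. We also show that $X(1,7)$ remains rational when the level structure is twisted by an arbitrary mod 7 Galois representation with cyclotomic determinant.

0\. Introduction
1\. Review
2\. Periods
3\. Monodromy
4\. Rationality
5\. Subgroups
6\. Twists
A. Appendix
References

## 0. Introduction

A level structure often makes a moduli space easier to describe. Manolache and Schreyer [MS] proved that the space $X(1,7)$ of (1,7)-polarized abelian surfaces with canonical level structure is birational to the Fano 3-fold $V_{22}$ of the Klein quartic, and that it is rational over $\mathbb Q$. A second proof is in [GP]. The degenerate surfaces were studied in [MR], and covers defined by theta characteristics in [BM].

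The space $\mathcal A_{1,7}$ without level structure is the quotient of $X(1,7)$ by $G=PSL_2(\mathbb Z_7)$, so it is unirational. Generators of its ring of modular forms were found by Williams [W]. To our knowledge its rationality has not been proved, even over $\mathbb C$. One difficulty is that the action of $G$ on $V_{22}$ is not birational to a linear action [CS].

We show that the level structure may be dropped, weakened or twisted without losing rationality:

- $\mathcal A_{1,7}$ is rational over $\mathbb Q$ (Theorem 4.2).
- $X(1,7)/H$ is rational over $\mathbb C$ for every subgroup $H\subset SL_2(\mathbb Z_7)$ (Theorem 5.4).
- Over any field $k$ of characteristic 0, the space of (1,7)-polarized surfaces with prescribed symplectic kernel of the polarization is rational over $k$ (Theorem 6.3).

The first result is the main one. The third contains the rationality theorem of [MS] as the case of the kernel $\mathbb Z_7\times\mu_7$. It is analogous to the known result for elliptic curves of level 3 and 5 [RS], whereas for principally polarized surfaces of level 3 the corresponding statement is false [CC].

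Section 1 recalls what we use from [MS] and from Gritsenko and Hulek [GH], who identified the quotient of $\mathcal A_{1,7}$ by duality with a moduli space of K3 surfaces.

In section 2 we write these K3 surfaces in Weierstrass form. The use of elliptic K3 surfaces and Shioda–Inose structures to find equations of moduli spaces follows Elkies and Kumar [EK]. See [CMW] for similar families with a section of order 2.

Section 3 recovers $\mathcal A_{1,7}$ as a double cover by computing the determinant of the monodromy. In section 4 we change coordinates so that the equation of this cover is linear in one variable.

Sections 5 and 6 return to $V_{22}$. There we use two theorems from the papers of Kuznetsov and Prokhorov. The idea of recovering a surface from its 2-torsion points comes from [GP], where the odd points are used. We use the even ones.

The Appendix lists the polynomial identities needed in sections 3 and 4.

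Two points are left open.

1. We do not decide the rationality of the intermediate quotients of section 5 over smaller fields.
2. The model (3.3) of $\mathcal A_{1,7}$ over $\mathbb Q$ contains a constant which we do not determine. We prove rationality for all of its values.

**Notation.**

$\mathbb Z_7=\mathbb Z/7\mathbb Z$, and $\mathcal A=\mathcal A_{1,7}$ is the coarse moduli space over $\mathbb Q$.

$U$ is the hyperbolic plane. Root lattices are negative definite.

$T(Y)$ is the transcendental lattice of a surface $Y$.

$C_n$ is the cyclic group of order $n$, $D_4$ the dihedral group of order 8, and $F_{21}=C_7\rtimes C_3$.

The ground field is $\mathbb C$ unless another is named. Numbers in references to [MS] are those of the arXiv version.

## 1. Review

(1.1) Let $L$ and $W'$ be the irreducible $G$-modules of dimensions 7 and 3 from [MS], and let $\eta:\Lambda^2L\to W'$ be the equivariant net of alternating forms. Then
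$$X=\{E\in\mathbb G(3,L)\mid \eta(\Lambda^2E)=0\}$$
is a smooth prime Fano 3-fold of genus 12. The $6\times6$ Pfaffians of $\eta$ define an artinian Gorenstein ring whose dual socle generator is the Klein quartic ([MS], 4.4–4.7).

A general point of $X(1,7)$ is an abelian surface $A\subset\mathbb P^6$, invariant under the Heisenberg group and under $x_j\mapsto x_{-j}$. Identify $L$ with the span of the cubics
$$x_0x_1x_6,\quad x_0x_2x_5,\quad x_0x_3x_4,\quad x_1x_2x_4+x_3x_5x_6-x_0^3,$$
$$x_2^2x_3+x_4x_5^2,\quad x_1^2x_5+x_2x_6^2,\quad x_4^2x_6+x_1x_3^2 .$$
The ideal of $A$ is generated by the cyclic shifts of a 3-dimensional subspace $E_A\subset L$. The map $A\mapsto E_A$ is a $G$-equivariant birational map $X(1,7)\dashrightarrow X$ ([MS], 2.4, 4.9, 4.12, A5).

(1.2) The orthogonal complement of a (1,7)-polarization in $H^2(A,\mathbb Z)$ is $T=2U\oplus\langle-14\rangle$. Let $\mathcal D$ be a component of the period domain of $T$. Let $\widetilde O^+$ be the group of isometries which preserve $\mathcal D$ and act trivially on $T^*/T$, and let $\widetilde{SO}^+$ be its subgroup of determinant 1. By [GH], Proposition 1.2 and Corollary 1.3,
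$$\mathcal A(\mathbb C)=\widetilde{SO}^+\backslash\mathcal D\longrightarrow \mathcal A^+:=\widetilde O^+\backslash\mathcal D$$
is a double cover. The only automorphisms of the discriminant form of $T$ are $\pm1$. Hence two points of $\mathcal D$ have the same image in $\mathcal A^+$ if and only if their Hodge structures on $T$ are isometric.

(1.3) **Lemma.** *If a finite group $H$ acts linearly on $\mathbb C^3$, or on $\mathbb P^3$ with an invariant plane, then the quotient is rational.*

*Proof.* The second case reduces to the first, since a finite group of affine maps has a fixed point. The generic fibre of $\mathbb C^3/H\dashrightarrow\mathbb P^2/H$ is a rational curve with a rational point, given by the origin. The surface $\mathbb P^2/H$ is rational by Castelnuovo's theorem. ∎

## 2. Periods

(2.1) Let $Q(t)$ be a monic quartic and $R=ut+v$ with $u\ne0$. Put $P=Q^2-R$ and consider the Weierstrass surface
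$$y^2=x(x^2+2Qx+R)=x\big((x+Q)^2-P\big). \tag{2.1.1}$$
Over $t=\infty$ it has a singularity $A_{13}$, giving a fibre $I_{14}$. It has a node at $x=y=R=0$. Its other singular points are the points $(x,y)=(-Q(t_0),0)$ over the multiple roots $t_0$ of $P$. At such a root $Q(t_0)\ne0$, and a double root gives a node. The minimal resolution is a K3 surface.

(2.2) For $q=(q_1,\dots,q_4)\in\mathbb C^4$ put
$$B=t^2+q_1t+q_2,\qquad C=tB+q_3,\qquad Q=tC+q_4,\qquad R=2q_3q_4t+q_4^2 .$$
Then
$$P=t^2S,\qquad S=C^2+2q_4B .$$
Let $\Omega\subset\mathbb C^4$ be the open set where $q_3q_4\,S(0)\operatorname{Disc}S\neq0$. It is nonempty by (3.2) below. The resolved surfaces $Y_q$ form a smooth family over $\Omega$. The action of $\mathbb C^*$ with weights $(1,2,3,4)$ on $q$ lifts to this family, with weights $(1,4,6)$ on $(t,x,y)$.

Let $N\subset H^2(Y_q,\mathbb Z)$ be spanned by the zero section, the section $x=y=0$ of order 2, and the components of fibres. The monodromy fixes each of these curves. Indeed, the two branches of the Weierstrass fibre at infinity do not depend on $q$, so the cycle $I_{14}$ is not reflected.

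(2.3) **Lemma.** *$N$ is primitive and $N^\perp\cong T$.*

*Proof.* The reducible fibres are $I_{14}$ and two fibres with two components each, over the root of $R$ and over $0$. The section of order 2 meets the middle component of the chain $A_{13}$. It meets the non-identity component over the root of $R$, and the identity component over $0$.

Thus $N=U\oplus N_0\oplus A_1$, where $N_0$ is the overlattice of index 2 of $A_{13}\oplus A_1$ with glue vector $(7,1)$. So $N$ has rank 17 and discriminant 14. As 14 is squarefree, $N$ is primitive.

The group $N_0^*/N_0$ has order 7 and is generated by the class 2 of $A_{13}^*/A_{13}$, whose square is $-12/7$. Hence $N^*/N$ has a generator of square $-12/7-1/2\equiv-3/14 \pmod 2$. Therefore $N^\perp$ has signature $(2,3)$, and its discriminant group has a generator of square $3/14$.

Since $-5^2/14\equiv3/14\pmod 2$, this is the discriminant form of $T$. An even indefinite lattice of rank 5 with cyclic discriminant group is determined by its signature and discriminant form ([N], 1.13.3). ∎

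The monodromy on $N^\perp\cong T$ lies in $\widetilde O^+$. We obtain a period map $\Omega/\mathbb C^*\to\mathcal A^+$, which is algebraic by Borel's theorem.

(2.4) **Proposition.** *The period map is injective. Hence $\mathcal A^+$ is birational to $\mathbb P(1,2,3,4)$.*

*Proof.* Suppose that $q$ and $q'$ have the same image. An element of $\widetilde O^+$ extends by the identity on $N$. So there is a Hodge isometry $H^2(Y_q,\mathbb Z)\to H^2(Y_{q'},\mathbb Z)$ which is the identity on $N$.

The lattice $N$ contains a class which is ample on both surfaces. To find one, pull back an ample class from the Weierstrass model and subtract a suitable small combination of the exceptional curves. By the Torelli theorem the isometry comes from an isomorphism.

This isomorphism preserves the fibration, the two sections, and the fibres over $0$ and $\infty$. It therefore acts on (2.1.1) by rescaling $t,x,y$. Since $Q$ is monic, $q'$ lies in the $\mathbb C^*$-orbit of $q$.

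Both varieties are irreducible of dimension 3, so the map is birational. ∎

(2.5) **Proposition.** *The resulting map $\varphi:\mathcal A\dashrightarrow\mathbb P(1,2,3,4)$ of degree 2 is defined over $\mathbb Q$.*

*Proof.* Fix $\sigma\in\operatorname{Aut}(\mathbb C)$. Let $A$ be very general and $q=\varphi(A)$. Then $T(Y_q)$ and $T(A)$ are Hodge isometric.

By Morrison's theorem ([Mo], 6.3), $Y_q$ has a symplectic involution whose resolved quotient is a Kummer surface with transcendental lattice $T(Y_q)(2)$. This surface is $\operatorname{Km}(A)$, because a K3 surface of Picard number at least 12 is determined by its transcendental Hodge structure ([Mo], 2.10, and the Torelli theorem).

Apply $\sigma$. Then $Y_{\sigma q}$ has a symplectic involution with resolved quotient $\operatorname{Km}(\sigma A)$. Push-forward embeds $T(Y_{\sigma q})(2)$ Hodge isometrically into $T(\operatorname{Km}\sigma A)=T(\sigma A)(2)$. The two lattices have the same discriminant, since $\sigma$ does not change Néron–Severi lattices. So the embedding is an isomorphism.

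By (1.2) and (2.4), $\varphi(\sigma A)=\sigma\varphi(A)$. Hence $\varphi$ is invariant under every $\sigma$. ∎

## 3. Monodromy

By (1.2), the pullback of $\mathcal A\to\mathcal A^+$ to $\Omega$ is generically the double cover defined by the determinant of the monodromy on $T$. For a loop $\gamma$ and a function $f$ which does not vanish on it, write $\nu(f)$ for the winding number of $f$ along $\gamma$.

(3.1) **Proposition.** *The monodromy on $T$ of a loop $\gamma$ in $\Omega$ has determinant $(-1)^{\nu(q_4\operatorname{Disc}S)}$.*

*Proof.* First consider all pairs $(Q,R)\in\mathbb C^6$. Over $u\ne0$ we resolve fibrewise the point $A_{13}$ and the node at $x=y=R=0$. The family is then smooth where $\operatorname{Disc}P\ne0$. Let $\chi$ be the determinant of its monodromy on $H^2$.

The hypersurface $\operatorname{Disc}P=0$ is irreducible in $u\neq0$, because $R$ is determined by $Q$ and the double root. At its general point $P$ has exactly one double root. Varying $v$ there changes the constant term of $P$. So $\operatorname{Disc}P$ vanishes simply, and the local monodromy is a Picard–Lefschetz reflection. Consequently
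$$\chi=(-1)^{\nu(\operatorname{Disc}P)+\epsilon\,\nu(u)}\qquad\text{for some }\epsilon\in\{0,1\}.$$
The circle action with weights $(1,4,6)$ on $(t,x,y)$ trivializes the family along its orbits. Under this action $u$ has weight 7 and $\operatorname{Disc}P$ has weight 56. Therefore $\epsilon=0$.

Now replace $R$ along $\gamma$ by $R-\zeta$, with $\zeta>0$ a small constant. Then $P=t^2S+\zeta$ and
$$\operatorname{Disc}P=-4\zeta\,S(0)^3\operatorname{Disc}S+O(\zeta^2).$$
Along the perturbed loop we thus have $\chi=(-1)^{\nu(S(0))+\nu(\operatorname{Disc}S)}$.

Near the node $(x,y,t)=(-q_4,0,0)$ use the coordinates
$$x'=x+Q,\qquad t'=t\sqrt{S(t)/S(0)},\qquad y'=y\sqrt{-q_4/x},$$
where both square roots are close to 1. They are single-valued along $\gamma$, and the equation becomes
$$x'^2-S(0)\,t'^2+y'^2/q_4=\zeta .$$
The vanishing cycle $\delta$ is the sphere on which $x'$, $\sqrt{-S(0)}\,t'$ and $y'/\sqrt{q_4}$ are real. Along the loop its orientation is multiplied by $(-1)^{\nu(S(0))+\nu(q_4)}$. So the determinant on $\delta^\perp$ is $(-1)^{\nu(q_4\operatorname{Disc}S)}$.

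With rational coefficients, $\delta^\perp$ is $H^2$ of the nodal surface. This in turn is the orthogonal complement in $H^2(Y_q)$ of the exceptional curve over $t=0$. Both identifications commute with the monodromy. Since the monodromy is trivial on $N$, the claim follows. ∎

Introduce coordinates $m,c,\ell,b$ of weights $1,1,2,2$ by
$$m=q_1/2,\qquad b=m^2-q_2,\qquad c=-q_3/b,\qquad \ell=-2q_4/b .$$
After a translation of $t$ we have
$$B=t^2-b,\qquad S=\big((t-m)B-bc\big)^2-b\ell B .$$
Define three forms of weight 4:
$$\begin{aligned}
g_1&=4\ell^2-3\ell b+\ell(3m^2-8mc+12c^2)-120bc^2-8m^2c^2-36mc^3,\\
g_2&=4\ell^2+5\ell b+\ell(4m^2-28mc)+b(16mc+72c^2)-16m^3c+48m^2c^2,\\
g_3&=4b^2+8\ell b+\ell(7m^2+4mc)-b(8m^2+76mc-9c^2)+4m^4-20m^3c-12m^2c^2 .
\end{aligned}$$
They are chosen to vanish on the curve along which $S$ has a triple root. Put
$$\Delta=c\,(g_3-\tfrac12g_2)-mg_1,\qquad \Gamma=g_3(4g_1+3g_2)+g_2(g_1-g_2),\qquad F=\Delta^2-\tfrac1{12}\ell\,\Gamma .$$
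The form $F$ has weight 10.

(3.2) **Lemma.** $\operatorname{Disc}S=64\,b^7\ell^3F$.

*Proof.* The discriminant has weight 30. As $\ell\to0$, with the other coordinates general, the roots of $S$ form three pairs, each with difference of order $\ell^{1/2}$.

As $b\to0$, four roots have the form $b^{1/2}\tau$, where the values $\tau$ tend to the four distinct roots of
$$(m(\tau^2-1)+c)^2=\ell(\tau^2-1).$$
The other two roots tend to $m$ and have difference of order $b^{1/2}$. Hence $\operatorname{Disc}S=b^7\ell^3D$, where $D$ is a polynomial of weight 10 prime to $b\ell$.

Suppose that $b\ell\neq0$ and that $t$ is a multiple root of $S$. Then $B(t)\ne0$. Otherwise $S(t)=0$ would give $c=0$, and then $S'(t)=-2b\ell t\ne0$. With $x=b/B(t)$ we have
$$S=(b/x)^2\big((t-m-cx)^2-\ell x\big),\qquad dx/dt=-2tx^2/b .$$
Define $v$ by $t-m-cx=x(v-2c)$. The equation $S=0$ says $\ell=x(v-2c)^2$. The equation $S'=0$ then says $v\,dx/dt=2$, that is, $b=-vtx^2$. Combining this with $xt^2=b(1+x)$ gives $t=-vx(1+x)$. Therefore
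$$m=-x\big((2+x)v-c\big),\qquad \ell=x(v-2c)^2,\qquad b=x^3(1+x)v^2 . \tag{3.2.1}$$
So the zero set of $D$ is the closure of the image of (3.2.1), and $D$ is a power of an irreducible polynomial.

For $c=m=0$ we have $S=(t^2-b)(t^4-bt^2-b\ell)$, and we find
$$D=-64\,b\ell^2(b+4\ell)^2,\qquad F=-b\ell^2(b+4\ell)^2 .$$
The first expression is not a proper power, so $D$ is irreducible. By A1, $F$ vanishes on (3.2.1). Thus $D$ divides $F$. They have the same weight, so $D=64F$. ∎

(3.3) **Corollary.** *Put $c=1$. There is a constant $e\in\mathbb Q^*$ such that*
$$\mathbb Q(\mathcal A)=\mathbb Q\big(m,\ell,b,\sqrt{eF}\,\big).$$

*Proof.* The function field of $\mathbb P(1,2,3,4)$ is $\mathbb Q(m,\ell,b)$. By (3.2), $q_4\operatorname{Disc}S=-32\,b^8\ell^4F$, and $F$ has even weight. So (3.1) gives $\mathbb C(\mathcal A)=\mathbb C(m,\ell,b,\sqrt F)$.

By (2.5), $\mathbb Q(\mathcal A)$ is a quadratic extension of $\mathbb Q(m,\ell,b)$. A function over $\mathbb Q$ which becomes a square over $\mathbb C$ is a constant times a square. This gives $e$. ∎

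## 4. Rationality

We keep $c=1$.

(4.1) **Proposition.** *For every $e\in\mathbb Q^*$ the field $\mathbb Q(m,\ell,b,\sqrt{eF})$ is purely transcendental over $\mathbb Q$.*

*Proof.* Put $r=g_2/g_1$ and $n=g_3/g_1$, and define
$$\begin{aligned}
\Phi&=(3r+5)n-(r-1)(5r+3),\\
\Gamma_0&=(3r+4)n-r(r-1)=\Gamma/g_1^2,\\
\Psi&=(3r+1)n-r(r-1).
\end{aligned}$$

Divide the two syzygies A2 by $g_1$. They become linear equations for $b$ and $\ell$, with coefficients in $\mathbb Q[m,r,n]$ and with determinant $-2\Phi$. The function $\Phi$ is not zero: at $(m,\ell,b)=(0,1,1)$ we have $(g_1,g_2,g_3)=(-107,81,21)$ and $g_1^2\Phi=-21924$. Hence
$$\mathbb Q(m,\ell,b)=\mathbb Q(m,r,n).$$
Eliminating $b$ gives
$$\Phi\ell=12m^2+(36+44r-32r^2-16n)m+3(5r+3)(r-8n).$$

In terms of $M=m-n+r/2=-\Delta/g_1$ this reads
$$\Phi\ell=12M^2+4(2n-8r^2+8r+9)M+J,$$
$$J=-4n^2-(32r^2+80r+36)n+16r^3-4r^2-9r .$$
Since $F/g_1^2=M^2-\ell\,\Gamma_0/12$, we obtain
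$$\Phi F/g_1^2=(\Phi-\Gamma_0)M^2-\tfrac13\Gamma_0(2n-8r^2+8r+9)M-\tfrac1{12}\Gamma_0J .$$

To diagonalize the right-hand side, put
$$\xi=-\tfrac13(12r^2+19r+6)n+\tfrac16r(2r+1)(4r-3),$$
$$Y=2(r+1)M-\tfrac13(4r+3)\Gamma_0,\qquad Z=(2r+1)M+\xi .$$
The three identities A3 compare the coefficients of $M^2$, $M$ and $1$. They give
$$r\,\Phi F/g_1^2=\Psi Y^2-\Gamma_0Z^2 . \tag{4.1.1}$$
As linear forms in $(M,1)$, the pair $Y,Z$ has determinant $2(r+1)\xi+\frac13(2r+1)(4r+3)\Gamma_0$. Its coefficient of $n$ is $-r/3$, so it is nonzero. Thus $Z/Y$ is a fractional linear function of $M$ over $\mathbb Q(r,n)$, and it is not constant.

Let $w=\sqrt{eF}/g_1$, $\alpha=Z/w$ and $\beta=Y/w$. From $\alpha/\beta$ we recover $M$, and then $w=Z/\alpha$. So our field is $\mathbb Q(r,n,\alpha,\beta)$.

Equation (4.1.1) becomes $r\Phi=e(\Psi\beta^2-\Gamma_0\alpha^2)$. This is linear in $n$:
$$n\,\big[r(3r+5)-e(3r+1)\beta^2+e(3r+4)\alpha^2\big]=r(r-1)\big[5r+3-e\beta^2+e\alpha^2\big].$$
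If the bracket on the left vanished, so would the bracket on the right. These would be two independent linear equations for $\alpha^2,\beta^2$ over $\mathbb Q(r)$. That is impossible, since $\alpha/\beta$ is transcendental over $\mathbb Q(r,n)$.

Therefore $n\in\mathbb Q(r,\alpha,\beta)$. The field has transcendence degree 3 and is generated by the three elements $r,\alpha,\beta$. ∎

(4.2) **Theorem.** *The moduli space $\mathcal A_{1,7}$ is rational over $\mathbb Q$.*

*Proof.* Combine (3.3) and (4.1). ∎

## 5. Subgroups

We now treat the proper subgroups of $G$, using the model $X$ of (1.1). A proper subgroup which contains a four-group lies between a four-group $V_4$ and its normalizer $S_4$. The remaining subgroups are $1,C_2,C_3,C_4,S_3,C_7,F_{21}$.

Fix a subgroup $S_4\subset G$. Throughout this section $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.

(5.1) Let $\mathcal R$ be the representation of $S_4$ by the rotations of a cube, with its standard basis. The characters show that, as $S_4$-modules,
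$$W'=\mathcal R,\qquad L=\mathrm{sgn}\oplus(\mathcal R\otimes\mathrm{sgn})\oplus\mathcal R .$$
Denote the corresponding basis of $L$ by $a_0;\ a_1,a_2,a_3;\ b_1,b_2,b_3$.

The module $\mathcal R$ occurs four times in $\Lambda^2L$. Hence the components of $\eta$ are
$$\eta_k=c_0\,a_0^*\wedge a_k^*+c_1\,a_i^*\wedge a_j^*+c_2\,b_i^*\wedge b_j^*+c_3\,(a_i^*\wedge b_j^*+a_j^*\wedge b_i^*).$$

(5.2) **Lemma.** *After rescaling the three summands of $L$, we have $c_0=c_2=c_3=1$ and $c_1=d\notin\mathbb R$.*

*Proof.* We claim that no rescaling makes all four coefficients real. Otherwise complex conjugation of the coordinates of $W'$ preserves the Pfaffian ideal of $\eta$, and hence the Klein quartic. It then induces an automorphism of $G$ which is the identity on $S_4$ and takes the character of $W'$ to its conjugate. This character is not real, so the automorphism is outer. But an outer automorphism of $G$ interchanges the two conjugacy classes of subgroups $S_4$. This proves the claim.

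If one of $c_1,c_2,c_3$ were zero, we could rescale so that every coefficient is 0 or 1. So all three are nonzero. Also $c_0\ne0$, since the common kernel of the net is a proper $G$-submodule of $L$. Hence we may normalize as stated, and $d$ is not real by the claim. ∎

(5.3) **Proposition.** *The field $\mathbb C(X)^{V_4}$ is generated by three functions $t_1,t_2,t_3$ on which $S_4/V_4$ acts linearly.*

*Proof.* Consider the chart in which $E$ is spanned by the vectors
$$a_k+\sum_l M_{kl}b_l+\phi_ka_0,\qquad k=1,2,3 .$$
Write $M_{kk}=m_k$, $M_{ij}=s_k+v_k$ and $M_{ji}=s_k-v_k$. Three of the nine equations $\eta|_E=0$ determine the $\phi_k$. After eliminating these, the other six are
$$s_is_j+v_iv_j=m_ks_k-v_k,\qquad s_k^2-v_k^2=m_im_j+m_j-m_i+d . \tag{5.3.1}$$
The group $V_4$ fixes the $m_k$ and multiplies $(s_k,v_k)$ by signs with product 1. Put
$$z_k=s_k/v_k,\qquad p_k=v_iv_j/v_k,\qquad w_k=m_k+p_k(z_i+z_j),\qquad \mu=1+z_1z_2+z_2z_3+z_3z_1 .$$
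We check at the end that $v_k$ and $\mu$ are not identically zero on $X$.

The invariant field is generated by the $m_k,z_k,p_k$. The first equations of (5.3.1) are equivalent to
$$\mu p_k=w_kz_k-1,$$
and they give $\mu m_k=w_k(1+z_iz_j)+z_i+z_j$. So the $z_k$ and $w_k$ already generate the invariant field.

Since $v_k^2=p_ip_j$, the second equations of (5.3.1), multiplied by $\mu$, become $\mathcal E_k=0$, where
$$\mathcal E_k=w_iw_j+w_i(z_k-1-z_jz_k)+w_j(z_k+1+z_iz_k)+1+z_i-z_j+d\mu .$$
Expansion gives the identity
$$(w_j+1+z_i+z_iz_j)\,\mathcal E_j-(w_i+z_j-1-z_iz_j)\,\mathcal E_i+(z_i-1)(z_j+1)\,\mathcal E_k=\mu\,\mathcal B_k,$$
$$\mathcal B_k=w_iw_j+w_i(z_j+1)+w_j(z_i-1)+1+d\,\big(w_j-w_i+1+2z_i-2z_j+3z_iz_j\big).$$
Hence $\mathcal B_k=0$ on $X$.

Choose a root $h$ of $h^2+2h+3d=0$ and put $t_k=w_k-hz_k$. The coefficient of $z_iz_j$ in $\mathcal B_k$ then vanishes. With $h_1=h+1$ and $h_2=h(1-d)+2d$ we get
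$$\mathcal B_k=(h_1t_j+h_2)z_i+(h_1t_i-h_2)z_j+(\text{a polynomial in }t_i,t_j).$$
These are three linear equations for $z_1,z_2,z_3$, with determinant
$$\Theta=\prod_k(h_1t_k+h_2)+\prod_k(h_1t_k-h_2).$$
Note that $h_1\ne0$, because $d\ne1/3$.

It remains to find one point of $X$ at which $v_k$, $\mu$ and $\Theta$ are all nonzero. Let $(z,w)$ be a general point of the conic
$$w^2+2wz+3dz^2+1+d=0,$$
which is smooth because $d\neq-1,1/3$. Put
$$p=\frac{wz-1}{1+3z^2},\qquad v_k=p,\qquad s_k=zp,\qquad m_k=w-2zp .$$
This solves (5.3.1), and $p$ and $\mu=1+3z^2$ are nonzero. All $t_k$ equal the nonconstant function $t=w-hz$ on the conic. So $\Theta=2h_1t\,(h_1^2t^2+3h_2^2)\ne0$.

Thus $\mathbb C(X)^{V_4}=\mathbb C(t_1,t_2,t_3)$. The cyclic permutation of the coordinate axes permutes the $t_k$. The half-turn $(b_1,b_2,b_3)\mapsto(-b_2,-b_1,-b_3)$ interchanges the indices 1 and 2. It also changes the signs of the $m_k$ and $s_k$, but not of the $v_k$. So it acts by $(t_1,t_2,t_3)\mapsto(-t_2,-t_1,-t_3)$. ∎

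(5.4) **Theorem.** *For every subgroup $H\subset SL_2(\mathbb Z_7)$ the quotient $X(1,7)/H$ is rational over $\mathbb C$.*

*Proof.* We may replace $H$ by its image in $G$, and $X(1,7)$ by $X$. For $H=G$ apply (4.2). For $V_4\subset H\subset S_4$ apply (5.3) and (1.3). Two cases remain.

*Case 1: $H\subset F_{21}$.* The group $F_{21}$ fixes the equational point $p_e$ of [MS], 4.10. Its tangent representation there is faithful, hence irreducible. At most four lines pass through a point of $X$, so the three lines $L_1,L_2,L_3$ through $p_e$ form an orbit.

By [MS], 4.10, the system $|-K_X-2L_1-2L_2-2L_3|$ defines a birational map to $\mathbb P^3$. This map is therefore equivariant. The irreducible representations of $F_{21}$ have dimension 1 or 3, so there is an invariant plane, and (1.3) applies.

*Case 2: $H$ is cyclic of order 2, 3 or 4, or $H=S_3$.* Then $H$ lies in a subgroup $H'$ isomorphic to $D_4$ or $S_3$. There is a $G$-equivariant family of conics on $X$ parametrized by $\mathbb P^2$. Its singular members lie over the invariant sextic, the Hessian of the Klein quartic ([MR], section 2.2).

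The group $H'$ fixes a point of $\mathbb P^2$. This point is not on the Hessian, since the Hessian is smooth and so has cyclic stabilizers. Thus $X$ contains a smooth $H$-invariant conic. The double projection from a smooth conic is a birational map onto a smooth quadric $\mathcal Q\subset\mathbb P^4$, and it is equivariant ([KP1], section 2, following Takeuchi). The group $H$ acts through $SO_5$.

If $H$ fixes a point of $\mathcal Q$, we project from it and use (1.3). The tangent hyperplane gives the invariant plane. A fixed point exists when $H$ is cyclic. It also exists when $H=S_3$ and the 2-dimensional irreducible module occurs once in $\mathbb C^5$, because then two of the three remaining characters coincide.

If that module occurs twice, $\mathcal Q$ contains an invariant line. Projection from this line gives a fibration by lines over a plane on which $H$ acts faithfully. The points where the fibres meet the invariant line form an equivariant section. So $\mathcal Q/H$ is birational to $\mathbb P^1\times\mathbb P^2/H$. ∎

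## 6. Twists

Let $k$ be a field of characteristic 0. Let $K$ be a $k$-form of $\mathbb Z_7^2$ with a perfect alternating pairing $\langle\,,\rangle$ into $\mu_7$. Let $X_K$ be the coarse moduli space of (1,7)-polarized abelian surfaces $(A,\lambda)$ with a symplectic isomorphism $K\cong\ker\lambda$. It is a $k$-form of $X(1,7)$.

(6.1) The algebra with basis $[x]$, $x\in K(\bar k)$, and product $[x][y]=\langle x,y\rangle^4[x+y]$ descends to a central simple $k$-algebra of degree 7. The element $\iota=\frac17\sum_x[x]$ is defined over $k$. It satisfies $\iota^2=1$ and $\iota[x]\iota=[-x]$, and it has reduced trace 1.

Hence $(1+\iota)/2$ is an idempotent of reduced rank 4. The index of the algebra divides both 4 and 7, so the algebra is $\operatorname{End}(V_K)$ for a 7-dimensional $k$-vector space $V_K$. This is a $k$-form of the Schrödinger representation.

The fixed space of $\iota$ defines a subspace $\mathbb P^3_k\subset\mathbb P(V_K)$. Over $\bar k$ it is given by $x_j=x_{-j}$.

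(6.2) **Lemma.** *A general point of the space $\{x_j=x_{-j}\}\subset\mathbb P^6$ lies on exactly one of the surfaces of* (1.1).

*Proof.* *Existence.* The surface with period matrix $\tau$ is embedded by the theta functions with characteristics $(0,j/7)$. Put
$$p=e^{\pi i\tau_{11}},\qquad \vartheta_j(z)=\sum_{r\in j/7+\mathbb Z}e^{\pi ir^2\tau_{22}+2\pi irz},\qquad f_j(z)=\vartheta_j(z)+\vartheta_j(-z).$$
The origin of the surface has coordinates
$$\theta_j=\vartheta_j(0)+p\,f_j(\tau_{12})+O(p^4),\qquad \theta_j=\theta_{-j}.$$
At $p=0$ the vectors $\theta,\ \partial_{\tau_{22}}\theta,\ \partial_p\theta,\ p^{-1}\partial_{\tau_{12}}\theta$ become
$$\vartheta(0),\qquad \partial_{\tau_{22}}\vartheta(0),\qquad f(\tau_{12}),\qquad f'(\tau_{12}).$$
The first two are independent for general $\tau_{22}$. The functions $f_0,\dots,f_3$ are linearly independent. So the projection of $f$ modulo the first two vectors has nonzero Wronskian. Hence the four vectors are generically independent, and $\tau\mapsto\theta$ is dominant onto $\mathbb P^3$.

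*Uniqueness.* If $y\in A$, the cubics in $E_A$ vanish at all cyclic shifts of $y$. Take $y$ with coordinates 1 at the indices $6,0,1$ and 0 elsewhere. Its shifts with supports
$$\{6,0,1\},\qquad\{0,1,2\},\qquad\{1,2,3\},\qquad\{2,3,4\}$$
impose four independent conditions on the seven cubics of (1.1). The same then holds for general $y$. So $y$ determines the 3-dimensional space $E_A$, and $E_A$ determines $A$. ∎

(6.3) **Theorem.** *For every $k$ and $K$ as above, $X_K$ is rational over $k$.*

*Proof.* A general geometric point of $X_K$ determines a unique surface $A\subset\mathbb P(V_K)$ invariant under $K$ and $\iota$. This construction commutes with the Galois action. So
$$A\mapsto H^0(\mathcal I_A(3))\in\mathbb G(21,S^3V_K^*)$$
is a rational map defined over $k$. By (1.1) it is birational onto its image, and the closure $X'$ of the image is a $k$-form of $X$.

By the uniqueness in (6.2), sending a point to the surface through it is a rational map $\mathbb P^3_k\dashrightarrow X'$ defined over $k$. Hence $X'(k)\ne\emptyset$. A smooth $k$-form of a prime Fano 3-fold of genus 12 which has a $k$-point is rational over $k$ ([KP2], Theorem 1.1). ∎

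(6.4) **Corollary.** *Let $\rho:\operatorname{Gal}(\bar k/k)\to GL_2(\mathbb Z_7)$ be a continuous representation whose determinant is the cyclotomic character. The (1,7)-polarized abelian surfaces over $k$ with $\ker\lambda\cong\rho$ are Zariski dense in $\mathcal A_{1,7}$.*

*Proof.* The determinant makes $\rho$ a group scheme $K$ as above. The surface through a general $k$-point $y$ of $\mathbb P^3_k$ is defined over $k$. Take $y$ as its origin and $\mathcal O(1)$ as its polarization. Then $x\mapsto[x]y$ identifies $K$ with $\ker\lambda$. These surfaces are dense by the proof of (6.2). ∎

## Appendix

All identities below are checked by expanding both sides.

**A1. The forms $g_i$ on the discriminant.** Put
$$\kappa=(2+3x)v+2(1+x)c,\qquad \omega=x(2+x)v^2-\tfrac12(1+5x)vc+c^2 .$$
The substitution (3.2.1) gives
$$\begin{aligned}
g_1&=\kappa^2x\,(xv^2-6xvc+3c^2),\\
g_2&=\kappa^2x^2v\,\big((1+x)v+4c\big),\\
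g_3&=\kappa^2x^2\big(x(7+4x)v^2-2(1+2x)vc+c^2\big).
\end{aligned}$$
From these,
$$\Delta=\kappa^2x^2(v-2c)\,\omega,\qquad \Gamma=12\,\kappa^4x^3\omega^2 .$$
Since $\ell=x(v-2c)^2$, it follows that $F=0$.

**A2. Two syzygies.**
$$3(b+4m^2)\,g_1+(5b-5m^2+4mc)\,g_2-4(\ell+5mc)\,g_3=0,$$
$$(4m^2+24mc-b-2\ell)\,g_1+(b+2\ell-m^2-12mc+6c^2)\,g_2-2(\ell+2mc+24c^2)\,g_3=0 .$$

**A3. The diagonalization.** In the notation of (4.1),
$$\begin{aligned}
4(r+1)^2\Psi-(2r+1)^2\Gamma_0&=r(\Phi-\Gamma_0),\\
4(r+1)(4r+3)\Psi+6(2r+1)\xi&=r(2n-8r^2+8r+9),\\
4(4r+3)^2\Gamma_0\Psi-36\xi^2&=-3rJ .
\end{aligned}$$
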